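\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\calE}{\mathcal E}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}
\title[Separation of strictly correlated electrons]{Optimal plans with separation uniform in the number of electrons for the $3$d Coulomb cost.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the strong interaction limit of density functional theory, $N$ electrons with a given density $\rho$ are described by a multi-marginal optimal transport problem with Coulomb cost. Optimal plans are known to keep the electrons at a positive distance from one another, and much of the theory rests on this fact. The available bounds for the distance degenerate as $N$ grows, even when $\rho$ is constant on a large cube.

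We prove a bound that does not depend on $N$. If no ball of radius $\beta$ carries a charge larger than $\theta<1$, then in every optimal plan the electrons are at least $c(\theta)\beta$ apart. For bounded densities this is the optimal order $\|\rho\|_\infty^{-1/3}$. We also obtain pointwise bounds for the exchange-correlation potential, almost sure bounds of surface order for charge fluctuations, and a rate of convergence for the semiclassical limit that is uniform in $N$. The proof compares the relocation of a single electron with an obstacle problem, and localizes the comparison by a screening weight built from $\rho$.
\end{abstract}

\section{Introduction}

Let $\rho$ be a positive Borel measure on $\R^3$ whose mass is an integer $N\ge2$. Let $\Pi(\rho)$ be the set of probability measures on $(\R^3)^N$ all of whose $N$ marginals equal $\rho/N$. The energy of \emph{strictly correlated electrons} with density $\rho$ is
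\[
\calC(\rho):=\min_{P\in\Pi(\rho)}\int\calE\,dP,\qquad\text{where }\ \calE(y):=\sum_{i<j}\frac1{|y_i-y_j|}.
\]
A minimizer is called an \emph{optimal plan}. The functional originates in the work of Seidl \cite{Seidl} and was recognized as a transport problem in \cite{BDG,CFK}. It is the limit as $\hbar\to0$ of the universal functional of density functional theory \cite{CFK,BD,Lewin}. For constant densities on large sets it defines the classical uniform electron gas \cite{LLS,CP}. A survey is given in \cite{FGG}.

Since the cost is singular, a first question about an optimal plan is how close two electrons can come. The answer governs the regularity of the dual potential, the continuity of $\calC$, and the construction of fermionic trial states. One expects the minimal distance to be comparable to the mean spacing in the densest part of the system. On a line this holds, because consecutive electrons are separated by exactly one unit of charge \cite{CDD}. In three dimensions, De Pascale \cite{DP} showed that optimal plans stay away from the diagonals. Buttazzo, Champion and De Pascale \cite{BCD} made this quantitative, assuming that balls of some radius $\beta$ carry a charge smaller than a negative power of $N$. Colombo, Di Marino and Stra \cite{CDS} weakened the assumption to the natural one, that such balls carry a charge smaller than $1$. The resulting lower bounds for $|y_i-y_j|/\beta$ tend to zero as $N\to\infty$. To our knowledge no bound independent of $N$ has been proved, even when $\rho$ is the indicator function of a cube of volume $N$.

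The dependence on $N$ can be traced to two features of these arguments:
\begin{itemize}
\item A configuration with a close pair is improved by exchanging electrons with other configurations of the plan.
\item The change in energy is estimated pair by pair. Every electron then contributes to the error, and the cancellation between the long range fields of different configurations is lost.
\end{itemize}

For point charges in a \emph{given} smooth external potential there is a way to exploit such cancellations. It goes back to unpublished work of Lieb, reported in \cite{RNS}; see also \cite{LRY}. In their construction of Ginzburg-Landau local minimizers with many vortices, Contreras and Jerrard \cite[Section 3]{CJ} gave it a quantitative form. They move one charge, subtract the potential of an obstacle problem, and screen the near field so that the comparison becomes local. This is the idea from which we start. By duality, the configurations of an optimal plan are ground states in an external potential $v$. However, $v$ is one of the unknowns. It can be taken to be the potential of a positive charge \cite{Lelotte}, but no bound is available for the density of this charge, and such a bound is what the argument of \cite{CJ,RNS} requires.

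Throughout the paper our only assumption on $\rho$ is that, for some $\beta>0$ and $0<\theta<1$,
\begin{equation}\label{hyp}
\rho(B(x,\beta))\le\theta\qquad\text{for all }x\in\R^3 .
\end{equation}
We write $c,C$ for positive constants that depend only on $\theta$. We get around the lack of information on $v$ as follows.
\begin{itemize}
\item[1.] Relocating one electron yields the complementarity conditions of an obstacle problem, up to short range errors. We test them against the difference between the configuration and $\rho$. Since $\theta<1$, the errors are outweighed by the electrons that produce them.
\item[2.] We localize with a weight that solves a screened Poisson equation whose mass term is a multiple of the mollified density. No lower bound or regularity is needed for $\rho$.
\item[3.] We use the resulting inequality twice. Averaged over the plan, it loses its only uncontrolled term and gives bounds for $v$. With these bounds it applies to each individual configuration.
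\end{itemize}

\subsection{Main result}
For $y\in(\R^3)^N$ and $\alpha\ge0$ we write
\[
\mu_y:=\sum_{i=1}^N\delta_{y_i},\qquad \nu_y:=\mu_y-\rho,\qquad g_\alpha(x):=\frac1{\max\{|x|,\alpha\}} .
\]
Thus $g_0$ is the Coulomb kernel. A \emph{Kantorovich potential} is a bounded continuous function $v$ on $\R^3$ such that $\sum_iv(y_i)\le\calE(y)$ for all $y$, and $\int v\,d\rho=\calC(\rho)$.

\begin{theorem}\label{T.main}
Assume \eqref{hyp}. Then $\calC(\rho)$ is finite and a Kantorovich potential exists. If $P$ is any optimal plan, then every $y\in\supp P$ satisfies
\begin{align}
|y_i-y_j|&\ge c\beta&&\text{for all }i\ne j,\label{sep}\\
|g_\beta*\nu_y(x)|&\le C/\beta&&\text{for all }x\in\R^3 .\label{pot}
\end{align}
Moreover, every Kantorovich potential $v$ satisfies
\begin{equation}\label{xc}
\osc_{\supp\rho}\,(v-g_\beta*\rho)\le C/\beta .
\end{equation}
The constants depend only on $\theta$.
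\end{theorem}

If a ball of radius $r$ has charge larger than $1$, then under any plan it contains two electrons with positive probability. So \eqref{sep} is of the right order, and it fails for $\theta>1$. If $\rho$ has a bounded density, we may take $\theta=\frac12$ and $\beta$ a multiple of $\|\rho\|_\infty^{-1/3}$. Since $0\le(g_0-g_\beta)*\rho\le C\|\rho\|_\infty\beta^2$, this gives
\[
|y_i-y_j|\ge c\|\rho\|_\infty^{-1/3},\qquad \osc_{\supp\rho}\,(v-g_0*\rho)\le C\|\rho\|_\infty^{1/3}
\]
with universal constants. The second estimate is a pointwise counterpart, for the exchange-correlation potential, of the Lieb-Oxford bound \cite{LO} for the energy. Singular measures are allowed in \eqref{hyp}, so the theorem also covers electrons confined to a plane, a surface or a lattice.

The bound \eqref{pot} says that the plan is very rigid.

\begin{corollary}\label{C.charge}
Assume \eqref{hyp}, and let $y$ lie in the support of an optimal plan. Then
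\begin{equation}\label{smoothfluct}
\Big|\int F\,d\nu_y\Big|\le C\big(\beta^{-1}\|\Delta F\|_{L^1}+\beta\|\Delta^2F\|_{L^1}\big)\qquad\text{for }F\in C_c^\infty(\R^3),
\end{equation}
and $|\nu_y(B(x,R))|\le C(R/\beta)^2$ for all $x\in\R^3$ and $R\ge\beta$.
\end{corollary}

In particular, for the uniform electron gas of unit density in any domain, every ball of radius $C$ inside the domain contains an electron, and no two electrons are closer than $c$.

Our last result concerns the quantum problem. When $\sqrt\rho\in H^1(\R^3)$, Lieb's functional \cite{Lieb} is
\[
F_\hbar(\rho):=\inf_\Gamma\ \operatorname{Tr}\Big[\Big(-\hbar^2\sum_{i=1}^N\Delta_i+\calE\Big)\Gamma\Big],
\]
where $\Gamma$ ranges over the fermionic $N$-particle mixed states with density $\rho$.

\begin{theorem}\label{T.semi}
Assume \eqref{hyp} and $\sqrt\rho\in H^1(\R^3)$. Then for all $\hbar>0$,
\[
0\le F_\hbar(\rho)-\calC(\rho)\le\frac{C\hbar}{\beta^{3/2}}\Big(N+\beta\int|\nabla\rho|\Big)+\frac{C\hbar^2N}{\beta^2}+\hbar^2\int|\nabla\sqrt\rho|^2 .
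\]
\end{theorem}

Lewin \cite{Lewin} proved an error of order $\hbar$ for fixed $\rho$, with a constant that depends on $N$ and on the separation. Here the error is proportional to the size of the system. For a mollified constant density $\bar\rho$ on a large cube the gradient terms are of surface order. The leading error per electron is then $O(\hbar\bar\rho^{1/2})$, which is the order of the zero-point energy predicted in \cite{Wigner,GVS}.

We do not treat the borderline case $\theta=1$. Nor do we know under what conditions $\beta$ can be replaced by a radius that depends on the position.

Section \ref{S.main} states two propositions and derives Theorem \ref{T.main} from them. They are proved in Sections \ref{S.move} and \ref{S.screen}. Corollary \ref{C.charge} and Theorem \ref{T.semi} are proved in Section \ref{S.appl}.

\section{Proof of Theorem \ref{T.main}}\label{S.main}

All our statements are compatible with dilations, so from now on $\beta=1$. We will often use that \eqref{hyp} implies $\rho(B(x,R))\le CR^3$ for $R\ge1$.

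\subsection{Ingredients in the proof}
Let $C_0\ge1$ be the absolute constant of Lemma \ref{L.weight} below, and fix
\begin{equation}\label{t.def}
t:=\frac{1-\theta}{4C_0}.
\end{equation}
We split the Coulomb kernel as $g_0=H+Y$, where
\[
H(x):=\frac{1-e^{-|x|/t}}{|x|},\qquad Y(x):=\frac{e^{-|x|/t}}{|x|}.
\]
Then $0<H\le g_t$ and $H(0)=1/t$. In the sense of distributions,
\begin{equation}\label{HY}
-\Delta H=t^{-2}Y,\qquad(t^{-2}-\Delta)Y=4\pi\delta_0 .
\end{equation}

\subsubsection{Truncation and duality}
As in \cite{DP,BCD}, we first truncate the cost. Let $\calE_\alpha(y):=\sum_{i<j}g_\alpha(y_i-y_j)$. We call $(\alpha,P,v)$ \emph{admissible} if $0\le\alpha\le t$, $P\in\Pi(\rho)$, $v$ is bounded and continuous, and
\begin{equation}\label{adm}
\calE_\alpha(y)\ge\sum_iv(y_i)\ \text{ for all $y$, with equality for }y\in\supp P .
\end{equation}
We use the standard duality theorem \cite{Kellerer} (see also \cite{BCD}) in the following form. For a bounded, Lipschitz, symmetric cost, the minimum over $\Pi(\rho)$ is attained. It equals $\int v\,d\rho$ for some bounded Lipschitz $v$ such that $\sum_iv(y_i)$ is everywhere at most the cost. Hence an admissible triple exists for every $0<\alpha\le t$.

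Given an admissible triple, we write $\E$ for integration in $y$ with respect to $P$. Thus $\E\mu_y=\rho$. For $y\in\supp P$ let
\[
e_i(y):=\sum_{j\ne i}g_\alpha(y_i-y_j)-v(y_i),\qquad\lambda(y):=\max_ie_i(y).
\]
These functions are bounded and continuous on $\supp P$. This is true also for $\alpha=0$, since $\calE\le N\|v\|_\infty$ there. We define
\begin{equation}\label{SG.def}
S_y:=H*\mu_y-v-\lambda(y),\qquad G:=\E S_y=H*\rho-v-\E\lambda,
\end{equation}
and
\begin{equation}\label{phi.def}
\vp_y:=S_y-G=H*\nu_y-\lambda(y)+\E\lambda .
\end{equation}
One should think of $S_y$ as the effective potential, measured from the highest occupied level. Its mean $G$ contains the unknown function $v$, and $\vp_y$ is its fluctuation.

\subsubsection{Relocation of one electron}
Let
\[
k:=g_\alpha-H,\qquad q(x):=6t^{-1}e^{-|x|/t}.
\]
Note that $0\le k\le Y$. The first proposition is the only place where optimality is used.

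\begin{prop}\label{P.move}
Let $(\alpha,P,v)$ be admissible and $y\in\supp P$. Then
\begin{align}
S_y(y_i)&\le t^{-1}-\sum_{j\ne i}k(y_i-y_j)&&\text{for all }i,\label{occupied}\\
S_y(x)&\ge-q*\mu_y(x)&&\text{if }\mu_y(B(x,t))=0 .\label{empty}
\end{align}
Moreover, let $c_1:=\frac{1-\theta}{1+\theta}$. If $\chi$ is bounded, positive and smooth with $|\nabla\chi|\le C_0\chi$, then
\begin{equation}\label{compl}
\int\chi S_y\,d\nu_y+c_1\int\chi|S_y|\,d\rho\le C\int\chi\,d\mu_y .
\end{equation}
\end{prop}

\subsubsection{Screening}
The second proposition is a local form of the positivity of the Coulomb energy.

\begin{prop}\label{P.screen}
There are constants $c_2,C_1>0$ and $L_0\ge1$, depending only on $\theta$, with the following property. For every $x_0\in\R^3$ and $L\ge L_0$ there is a bounded, positive, smooth function $\chi$ such that
\begin{equation}\label{chi.prop}
|\nabla\chi|\le C_0\chi,\qquad\int\chi\,d\rho\le C_1L,
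\end{equation}
and
\begin{equation}\label{lower}
c_2\,\vp(x_0)^2\le\int\chi\vp\,d\nu+\frac{C_1}L\int\chi\vp^2\,d\rho
\end{equation}
whenever $\vp=H*\nu+b$, with $b\in\R$ and $\nu$ a finite signed measure such that $\nu(\R^3)=0$.
\end{prop}

\subsection{Proof of Theorem \ref{T.main}}
In Steps 1--3 we fix an admissible triple and set
\[
K:=1+\sup\{|\vp_y(x)|:\ y\in\supp P,\ x\in\R^3\}.
\]
This number is finite, and our aim is to show that $K\le C$.

\medskip
{\em Step 1. The basic inequality.} Fix $x_0\in\R^3$, and let $\chi$ be given by Proposition \ref{P.screen} for $L:=K\max\{L_0,4C_1/c_1\}$. Then
\begin{equation}\label{rhomass}
\int\chi\,d\rho\le CK,\qquad\frac{C_1}L\vp_y^2\le\frac{c_1}4\big(|S_y|+|G|\big).
\end{equation}
We add \eqref{compl} to \eqref{lower}, applied to $\vp_y=S_y-G$. For every $y\in\supp P$ this gives
\begin{equation}\label{basic}
c_2\,\vp_y(x_0)^2+\frac{3c_1}4\int\chi|S_y|\,d\rho\le C\int\chi\,d\mu_y-\int\chi G\,d\nu_y+\frac{c_1}4\int\chi|G|\,d\rho .
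\end{equation}
We also apply \eqref{lower} to $\vp_y-2K$, which takes values in $[-3K,-K]$. Using \eqref{chi.prop} we find
\[
0\le-K\int\chi\,d\mu_y+3K\int\chi\,d\rho+9C_1^2K^2,
\]
and therefore
\begin{equation}\label{mumass}
\int\chi\,d\mu_y\le CK\qquad\text{for every }y\in\supp P .
\end{equation}

\medskip
{\em Step 2. Averaging over the plan.} We have $\E\int\chi G\,d\nu_y=0$ and $|G|\le\E|S_y|$. So \eqref{basic} and \eqref{rhomass} imply that
\begin{equation}\label{mean}
c_2\,\E\,\vp_y(x_0)^2+\frac{c_1}2\int\chi|G|\,d\rho\le CK .
\end{equation}
Since $x_0$ is arbitrary, $\E|\vp_y(x)|\le C\sqrt K$ for every $x$.

By \eqref{hyp}, the ball $B(x,t)$ contains no electron with probability at least $1-\theta$. On this event \eqref{empty} gives $-G(x)\le|\vp_y(x)|+q*\mu_y(x)$. Integrating over the event, and using $q*\rho\le C$, we obtain
\begin{equation}\label{Glower}
G(x)\ge-C\sqrt K\qquad\text{for all }x\in\R^3 .
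\end{equation}

\medskip
{\em Step 3. Individual configurations.} Let $y\in\supp P$. By \eqref{mumass}, \eqref{mean} and \eqref{Glower},
\[
-\int\chi G\,d\nu_y\le C\sqrt K\int\chi\,d\mu_y+\int\chi|G|\,d\rho\le CK^{3/2}.
\]
The other terms on the right of \eqref{basic} are at most $CK$. Hence $\vp_y(x_0)^2\le CK^{3/2}$. Taking the supremum over $y$ and $x_0$ gives $(K-1)^2\le CK^{3/2}$, so that $K\le C$.

We draw three conclusions. First, by \eqref{occupied} and \eqref{Glower}, for $i\ne j$,
\begin{equation}\label{pair}
g_\alpha(y_i-y_j)\le t^{-1}+k(y_i-y_j)\le2t^{-1}-\vp_y(y_i)-G(y_i)\le C_2,
\end{equation}
where $C_2$ depends only on $\theta$. Second, letting $|x|\to\infty$ in \eqref{phi.def} shows that $|\lambda(y)-\E\lambda|\le K$. Thus
\begin{equation}\label{Hbound}
|H*\nu_y|\le C\qquad\text{on }\R^3 .
\end{equation}
Third, $G(y_1)\le t^{-1}+K$ by \eqref{occupied}. The points $y_1$ with $y\in\supp P$ are dense in $\supp\rho$, and $G$ is continuous. Together with \eqref{Glower}, this yields
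\begin{equation}\label{Gbound}
|G|\le C\qquad\text{on }\supp\rho .
\end{equation}

\medskip
{\em Step 4. Removal of the truncation.} Take an admissible triple $(\alpha,P,v)$ with $\alpha=\min\{t,1/(2C_2)\}$. By \eqref{pair}, $|y_i-y_j|\ge1/C_2>\alpha$ on $\supp P$, so $\calE=\calE_\alpha$ there. Since $\sum_iv(y_i)\le\calE_\alpha\le\calE$ everywhere,
\[
\int v\,d\rho\le\calC(\rho)\le\int\calE\,dP=\int v\,d\rho .
\]
Thus $\calC(\rho)$ is finite and $v$ is a Kantorovich potential.

Now let $P$ be any optimal plan and $v$ any Kantorovich potential. The function $\calE(y)-\sum_iv(y_i)$ is nonnegative and lower semicontinuous, and its $P$-integral is zero. It therefore vanishes on $\supp P$, which means that $(0,P,v)$ is admissible. Then \eqref{pair} is \eqref{sep}. It follows that both $\mu_y$ and $\rho$ give mass at most $C$ to every unit ball. Since $|H-g_1|(x)\le Ce^{-|x|}$, we may replace $H$ by $g_1$ in \eqref{Hbound} and in the formula for $G$. This turns \eqref{Hbound} and \eqref{Gbound} into \eqref{pot} and \eqref{xc}. \qed

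\section{Relocation of one electron}\label{S.move}

Here we prove Proposition \ref{P.move}. We fix an admissible triple and $y\in\supp P$, and drop $y$ from the notation. By \eqref{adm}, $y$ minimizes $\calE_\alpha(y)-\sum_iv(y_i)$. Moving only the $i$th electron, we find that
\begin{equation}\label{move}
\sum_{j\ne i}g_\alpha(x-y_j)-v(x)\ge e_i\qquad\text{for all }x\in\R^3 .
\end{equation}
This is the comparison used in \cite{CJ,RNS}. For electrons on a lattice, conditions of the same type appear in \cite{ES}.

\subsection{An approximate obstacle problem}
In an exact obstacle problem the effective potential is nonnegative, and it vanishes where there is charge. Our $S$ can be very negative near the electrons. The next lemma shows that it is never much more negative than the sum of its values at the nearby electrons. Let
\[
\kappa_i:=\sum_{j\ne i}k(y_i-y_j),\qquad D_i:=\lambda-e_i+\kappa_i ,
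\]
so that $D_i\ge\kappa_i\ge0$.

\begin{lemma}\label{L.obstacle}
For every $i$ we have $S(y_i)=t^{-1}-D_i$. For every $x\in\R^3$,
\begin{equation}\label{Slower}
S(x)\ge-\sum_{j\in I(x)}D_j-q*\mu(x),\qquad\text{where }I(x):=\{j:|x-y_j|<t\}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from the definitions, since $H(0)=t^{-1}$ and $H=g_\alpha-k$. For any $i$, \eqref{move} and $H\ge0$ imply that
\begin{equation}\label{anyi}
S(x)\ge e_i-\lambda-\sum_{j\ne i}k(x-y_j).
\end{equation}
If $j\notin I(x)$, then $k(x-y_j)\le Y(x-y_j)\le q(x-y_j)$. So when $I(x)$ is empty, we obtain \eqref{Slower} by choosing $i$ with $e_i=\lambda$.

Otherwise, let $y_i$ be an electron closest to $x$. Then $i\in I(x)$, and $|y_i-y_j|\le2|x-y_j|$ for all $j$. For $j\in I(x)\setminus\{i\}$ it follows that
\[
k(x-y_j)\le g_\alpha(x-y_j)\le2g_\alpha(y_i-y_j)\le2k(y_i-y_j)+2t^{-1}.
\]
For such $j$ we also have $k(y_i-y_j)\le\kappa_j\le D_j$ and $2t^{-1}\le q(x-y_j)$. Thus
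\[
k(x-y_j)\le k(y_i-y_j)+D_j+q(x-y_j).
\]
Summing over $j$, and including the electrons outside $B(x,t)$, we get
\[
\sum_{j\ne i}k(x-y_j)\le\kappa_i+\sum_{j\in I(x)\setminus\{i\}}D_j+q*\mu(x).
\]
We insert this in \eqref{anyi}. Since $e_i-\lambda-\kappa_i=-D_i$, the result is \eqref{Slower}.
\end{proof}

\subsection{Proof of Proposition \ref{P.move}}
Estimates \eqref{occupied} and \eqref{empty} are contained in Lemma \ref{L.obstacle}. To prove \eqref{compl}, write $S=S_+-S_-$ with $S_\pm:=\max\{\pm S,0\}$, and let $X:=\sum_j\chi(y_j)D_j$.

The assumption on $\chi$ gives $\chi(x)\le e^{C_0|x-y_j|}\chi(y_j)$. By \eqref{hyp} and \eqref{t.def},
\[
\int_{B(y_j,t)}\chi\,d\rho\le\theta e^{(1-\theta)/4}\chi(y_j)\le\frac{1+\theta}2\chi(y_j).
\]
Since $t^{-1}\ge4C_0$, we also have $\int\chi(x)q(x-y_j)\,d\rho(x)\le C\chi(y_j)$. Hence \eqref{Slower} implies that
\[
\int\chi S_-\,d\rho\le\frac{1+\theta}2X+C\int\chi\,d\mu .
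\]
As $\frac2{1+\theta}=1+c_1$, this says that $X\ge(1+c_1)\int\chi S_-\,d\rho-C\int\chi\,d\mu$. Therefore
\begin{align*}
\int\chi S\,d\nu&=t^{-1}\int\chi\,d\mu-X-\int\chi S_+\,d\rho+\int\chi S_-\,d\rho\\
&\le C\int\chi\,d\mu-\int\chi S_+\,d\rho-c_1\int\chi S_-\,d\rho .
\end{align*}
Since $c_1\le1$, this proves \eqref{compl}. \qed

\section{Screening weights and lower bounds}\label{S.screen}

Fix a radial function $\eta\in C_c^\infty(B(0,1))$ with $\eta\ge0$ and $\int\eta^2=1$. We write
\[
\sigma:=\eta^2,\qquad\sigma_\ep:=\ep^{-3}\sigma(\cdot/\ep),\qquad\rho_\ep:=\sigma_\ep*\rho .
\]
By \eqref{hyp}, $0\le\rho_1\le\|\sigma\|_\infty$, and $\int\rho_1=N$. Let $\dot H^1$ be the space of $u\in L^6(\R^3)$ with $\nabla u\in L^2$, and let
\[
\calH:=\{a+u:\ a\in\R,\ u\in\dot H^1\},\qquad\|a+u\|_\calH^2:=a^2+\int|\nabla u|^2 .
\]
Constants are included because the potentials in Proposition \ref{P.screen} need not vanish at infinity. The product of two bounded elements of $\calH$ belongs to $\calH$.

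\subsection{A screened Poisson equation}

\begin{lemma}\label{L.weight}
There is an absolute constant $C_0\ge1$ with the following property. Let $x_0\in\R^3$, $L\ge1$ and $f:=\sigma(\cdot-x_0)$. Then there is a bounded, positive, smooth $\chi\in\calH$ such that
\begin{equation}\label{weak}
\int\nabla\chi\cdot\nabla\zeta+\frac1L\int\rho_1\chi\zeta=\int f\zeta\qquad\text{for all }\zeta\in\calH .
\end{equation}
It satisfies $\int\rho_1\chi=L$, and
\begin{equation}\label{chi.est}
\chi\ge C_0^{-1}\text{ on }B(x_0,2),\qquad|\Delta\chi|\le f+\frac{\rho_1\chi}L\le C_0\chi,\qquad|\nabla\chi|\le C_0\chi .
\end{equation}
\end{lemma}

\begin{proof}
The bilinear form in \eqref{weak} is continuous on $\calH$, because $\rho_1\in L^1\cap L^\infty$. It is coercive, because for $\zeta=a+u$ the Sobolev inequality gives
\[
Na^2\le2\int\rho_1\zeta^2+2\int\rho_1u^2\le2\int\rho_1\zeta^2+C\|\rho_1\|_{L^{3/2}}\int|\nabla u|^2 .
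\]
So \eqref{weak} has a unique solution $\chi\in\calH$. It is smooth and solves
\[
-\Delta\chi+L^{-1}\rho_1\chi=f .
\]
Taking $\zeta=1$ gives $\int\rho_1\chi=L$. Taking $\zeta=\max\{-\chi,0\}$, which belongs to $\calH$, gives $\chi\ge0$. Then $-\Delta\chi\le f$, so $\chi(x)$ exceeds the mean of $\chi$ over $B(x,1)$ by at most a constant. Since $\chi\in\R+L^6$, it is bounded.

Let $m^2:=\|\sigma\|_\infty$. The bounded function $(m^2-\Delta)\chi$ is at least $f$. Hence
\[
\chi\ge\frac{e^{-m|\cdot|}}{4\pi|\cdot|}*f .
\]
Thus $\chi$ is positive, and on $B(x_0,2)$ it is bounded below by an absolute constant. As $f$ is supported in this ball, $f+\rho_1\chi/L$ is at most an absolute multiple of $\chi$. In particular $\Delta\chi=p\chi$, with $|p|$ bounded by an absolute constant. Harnack's inequality \cite[Theorem 8.20]{GT} bounds $\sup_{B(x,1)}\chi$ by an absolute multiple of $\chi(x)$. The interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT} then does the same for $|\nabla\chi(x)|$.
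\end{proof}

\subsection{Proof of Proposition \ref{P.screen}}
Let $\chi$ be as in Lemma \ref{L.weight}. By \eqref{chi.est}, its values at two points at distance at most $2$ are comparable. Hence $\int\chi\,d\rho\le C\int\rho_1\chi=CL$, which gives \eqref{chi.prop}. It remains to prove \eqref{lower}.

\medskip
{\em Step 1. An identity.} Since $H\in\dot H^1$ is bounded and continuous, $\vp=H*\nu+b$ is a bounded continuous element of $\calH$. By \eqref{HY},
\[
w:=-\Delta\vp=t^{-2}\,Y*\nu .
\]
As $Y\in L^1\cap L^2$ and $\nu(\R^3)=0$, we have $w\in L^1\cap L^2$ and $\int w=0$. It follows that
\begin{equation}\label{wweak}
\int w\zeta=\int\nabla\vp\cdot\nabla\zeta\qquad\text{for all }\zeta\in\calH .
\end{equation}
Indeed, this holds for $\zeta=1$, and for $\zeta\in\dot H^1$ by the density of $C_c^\infty$.

The function $Z:=\chi\vp$ is bounded and continuous, and
\[
\Delta Z=-\chi w+2\nabla\chi\cdot\nabla\vp+\vp\Delta\chi\in L^2 .
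\]
By \eqref{HY}, $4\pi Z=t^{-2}\,Y*(Z-t^2\Delta Z)$ at every point. Integrating against $\nu$ and using Fubini's theorem, we obtain
\[
4\pi\int\chi\vp\,d\nu=\int wZ-t^2\int w\Delta Z .
\]
To the first term we apply \eqref{wweak} with $\zeta=Z$, and then \eqref{weak} with $\zeta=\vp^2$. The outcome is
\begin{equation}\label{identity}
\begin{aligned}
4\pi\int\chi\vp\,d\nu={}&\int\chi\big(|\nabla\vp|^2+t^2w^2\big)+\frac12\int\Big(f-\frac{\rho_1\chi}L\Big)\vp^2\\
&-2t^2\int w\,\nabla\chi\cdot\nabla\vp-t^2\int w\vp\Delta\chi .
\end{aligned}
\end{equation}

\medskip
{\em Step 2. The cross terms.} By \eqref{chi.est} and Young's inequality,
\begin{align*}
2t^2|w\,\nabla\chi\cdot\nabla\vp|&\le\tfrac14t^2\chi w^2+4C_0^2t^2\chi|\nabla\vp|^2,\\
t^2|w\vp\Delta\chi|&\le\tfrac14t^2\chi w^2+C_0t^2\big(f+L^{-1}\rho_1\chi\big)\vp^2 .
\end{align*}
Our choice \eqref{t.def} ensures that $4C_0^2t^2\le\frac14$ and $C_0t^2\le\frac14$. Writing
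\[
\mathcal D:=\int\chi\big(|\nabla\vp|^2+t^2w^2\big),
\]
we deduce from \eqref{identity} that
\begin{equation}\label{almost}
4\pi\int\chi\vp\,d\nu\ge\frac12\mathcal D+\frac14\int f\vp^2-\frac1L\int\rho_1\chi\vp^2 .
\end{equation}

\medskip
{\em Step 3. From averages to point values.} In three dimensions $H^2$ embeds in $L^\infty$. Apply this embedding, the interior $H^2$ estimate and Poincar\'e's inequality to $\vp$ minus its mean over $B(z,2)$. For every $z$ we get
\begin{equation}\label{osc}
\chi(z)\Big(\osc_{B(z,1)}\vp\Big)^2\le C\int_{B(z,2)}\chi\big(|\nabla\vp|^2+t^2w^2\big).
\end{equation}
Here we used again that $\chi$ is comparable to $\chi(z)$ on $B(z,2)$, and that $t$ depends only on $\theta$. Since $\rho(B(x,2))\le C$ for all $x$, it follows that
\[
\int\rho_1\chi\vp^2=\iint\sigma(x-z)\chi(x)\vp(x)^2\,dx\,d\rho(z)\le C\int\chi\vp^2\,d\rho+C\mathcal D .
\]
If $L_0$ is large enough and $L\ge L_0$, then \eqref{almost} becomes
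\[
\frac14\Big(\mathcal D+\int f\vp^2\Big)\le4\pi\int\chi\vp\,d\nu+\frac CL\int\chi\vp^2\,d\rho .
\]
Finally, \eqref{osc} with $z=x_0$ and the bound $\chi(x_0)\ge C_0^{-1}$ give $\vp(x_0)^2\le2\int f\vp^2+C\mathcal D$. This proves \eqref{lower}. \qed

\section{Charge fluctuations and the semiclassical limit}\label{S.appl}

We continue to take $\beta=1$. We have seen in Step 4 of Section \ref{S.main} that \eqref{Hbound} holds on the support of every optimal plan.

\begin{proof}[Proof of Corollary \ref{C.charge}]
By \eqref{HY}, $(-\Delta+t^2\Delta^2)H=4\pi\delta_0$. Hence
\[
4\pi\int F\,d\nu_y=\int(H*\nu_y)\,(-\Delta F+t^2\Delta^2F),
\]
and \eqref{smoothfluct} follows from \eqref{Hbound}. For $R\ge1$ let $F_\pm:=\sigma_{1/2}*\mathbf 1_{B(x,R\pm1/2)}$, so that $F_-\le\mathbf 1_{B(x,R)}\le F_+$. The difference $F_+-F_-$ and the derivatives of $F_\pm$ are supported in a shell that can be covered by $CR^2$ unit balls. Thus $\int(F_+-F_-)\,d\rho\le CR^2$ by \eqref{hyp}, and $|\int F_\pm\,d\nu_y|\le CR^2$ by \eqref{smoothfluct}. The second assertion follows.
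\end{proof}

\begin{proof}[Proof of Theorem \ref{T.semi}]
The $N$-particle density of a competitor $\Gamma$ belongs to $\Pi(\rho)$, which gives the lower bound. For the upper bound we use the trial state of Lewin \cite{Lewin}, based on the regularization of Bindini and De Pascale \cite{BD}. Theorem \ref{T.main} allows us to estimate its interaction energy uniformly in $N$.

\medskip
{\em Step 1. The trial state.} Let $P$ be an optimal plan. Let $\delta\in(0,1]$, depending only on $\theta$, be a lower bound for the separation, and let $0<\ep\le\delta/16$. When $\rho_\ep(z)>0$ we define the normalized orbital
\[
u_z(x):=\Big(\frac{\rho(x)\,\sigma_\ep(x-z)}{\rho_\ep(z)}\Big)^{1/2}.
\]
Draw $y$ according to $P$. Given $y$, draw independent points $z_i$ with densities $\sigma_\ep(\cdot-y_i)$. Given these, draw independent points $x_i$ with densities $u_{z_i}^2$. We now write $\E$ for the expectation over all three choices. Then $\E\sum_i\delta_{z_i}=\rho_\ep$ and $\E\mu_x=\rho$. Also $|x_i-y_i|\le2\ep$.

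The orbitals $u_{z_1},\dots,u_{z_N}$ have disjoint supports. Let $\Gamma$ be the expectation of the projection onto their Slater determinant. It has density $\rho$ and interaction energy $\E\,\calE(x)$. Its kinetic energy is $\hbar^2$ times
\[
\int\rho_\ep(z)\int|\nabla u_z|^2\,dx\,dz=\int|\nabla\sqrt\rho|^2+\frac N{\ep^2}\int|\nabla\eta|^2 .
\]

\medskip
{\em Step 2. The interaction energy.} Let $r:=\delta/8$ and $\tilde g:=\sigma_r*\sigma_r*g_0$, and for a finite measure $\omega$ let
\[
Q(\omega):=\frac12\iint\tilde g(\xi-\xi')\,d\omega(\xi)\,d\omega(\xi').
\]
By Newton's theorem, $\tilde g=g_0$ outside $B(0,2r)$. Both configurations $x$ and $y$ are separated by more than $2r$, so $\calE(x)-\calE(y)=Q(\mu_x)-Q(\mu_y)$. Since $\E\mu_x=\E\mu_y=\rho$, we may subtract $\rho$ from both measures without changing the expectation. With $\omega:=\mu_x-\mu_y$ and $\psi_y:=\tilde g*\nu_y$, this gives
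\begin{equation}\label{excess}
\E\,\calE(x)-\calC(\rho)=\E\big[Q(\nu_y+\omega)-Q(\nu_y)\big]=\E\int\psi_y\,d\omega+\E\,Q(\omega).
\end{equation}

By \eqref{HY}, $g_0=(1-t^2\Delta)H$. So $\psi_y$ is the convolution of $H*\nu_y$ with a fixed smooth, compactly supported function, and \eqref{Hbound} gives $|\nabla\psi_y|+|\nabla^2\psi_y|\le C$. Hence
\[
\int\psi_y\,d\omega\le\sum_i\nabla\psi_y(y_i)\cdot(x_i-y_i)+CN\ep^2 .
\]
Let $M(z):=\int(\xi-z)\,u_z(\xi)^2\,d\xi$. Given $y$, the increment $z_i-y_i$ has mean zero, so $x_i-y_i$ has the same mean as $M(z_i)$. Because $\sigma$ is radial, $\xi\sigma(\xi)=-\nabla\tau(\xi)$ for a compactly supported $\tau$. An integration by parts shows that $\rho_\ep M=\ep^2\,\tau_\ep*\nabla\rho$, where $\tau_\ep:=\ep^{-3}\tau(\cdot/\ep)$. Therefore
\begin{equation}\label{first}
\E\int\psi_y\,d\omega\le C\int\rho_\ep|M|+CN\ep^2\le C\ep^2\Big(N+\int|\nabla\rho|\Big).
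\end{equation}

Next, $\omega=-\operatorname{div}J$, where $J=\sum_iJ_i$ and
\[
J_i:=(x_i-y_i)\int_0^1\delta_{y_i+s(x_i-y_i)}\,ds .
\]
The Fourier transform of $g_0$ is $4\pi|\xi|^{-2}$, so Plancherel's theorem gives $Q(\omega)\le2\pi\|\sigma_r*J\|_{L^2}^2$. The functions $\sigma_r*J_i$ have $L^2$ norm at most $C\ep$, and they are supported in the disjoint balls $B(y_i,\delta/3)$. Thus
\begin{equation}\label{second}
Q(\omega)\le CN\ep^2 .
\end{equation}

\medskip
{\em Step 3.} Combining Step 1 with \eqref{excess}, \eqref{first} and \eqref{second}, we have
\[
F_\hbar(\rho)-\calC(\rho)\le\hbar^2\int|\nabla\sqrt\rho|^2+\frac{CN\hbar^2}{\ep^2}+C\ep^2\Big(N+\int|\nabla\rho|\Big).
\]
The choice $\ep=\min\{\sqrt\hbar,\delta/16\}$ proves the theorem for $\beta=1$. The general case follows from the scaling relation $F_\hbar(\rho)=\beta^{-1}F_{\hbar/\sqrt\beta}\big(\beta^3\rho(\beta\,\cdot)\big)$.
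\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} U. Bindini and L. De Pascale, \emph{Optimal transport with Coulomb cost and the semiclassical limit of density functional theory}, J. \'Ec. polytech. Math. 4 (2017), 909--934.

\bibitem{BCD} G. Buttazzo, T. Champion and L. De Pascale, \emph{Continuity and estimates for multimarginal optimal transportation problems with singular costs}, Appl. Math. Optim. 78 (2018), 185--200.

\bibitem{BDG} G. Buttazzo, L. De Pascale and P. Gori-Giorgi, \emph{Optimal-transport formulation of electronic density-functional theory}, Phys. Rev. A 85 (2012), 062502.

\bibitem{CDD} M. Colombo, L. De Pascale and S. Di Marino, \emph{Multimarginal optimal transport maps for one-dimensional repulsive costs}, Canad. J. Math. 67 (2015), 350--368.

\bibitem{CDS} M. Colombo, S. Di Marino and F. Stra, \emph{Continuity of multimarginal optimal transport with repulsive cost}, SIAM J. Math. Anal. 51 (2019), 2903--2926.

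\bibitem{CJ} A. Contreras and R. L. Jerrard, \emph{Local minimizers with unbounded vorticity for the 2d Ginzburg-Landau functional}, arXiv:1911.06914.

\bibitem{CFK} C. Cotar, G. Friesecke and C. Kl\"uppelberg, \emph{Density functional theory and optimal transportation with Coulomb cost}, Comm. Pure Appl. Math. 66 (2013), 548--599.

\bibitem{CP} C. Cotar and M. Petrache, \emph{Next-order asymptotic expansion for $N$-marginal optimal transport with Coulomb and Riesz costs}, Adv. Math. 344 (2019), 137--233.

\bibitem{DP} L. De Pascale, \emph{Optimal transport with Coulomb cost. Approximation and duality}, ESAIM Math. Model. Numer. Anal. 49 (2015), 1643--1657.

\bibitem{ES} A. L. Efros and B. I. Shklovskii, \emph{Coulomb gap and low temperature conductivity of disordered systems}, J. Phys. C 8 (1975), L49--L51.

\bibitem{FGG} G. Friesecke, A. Gerolin and P. Gori-Giorgi, \emph{The strong-interaction limit of density functional theory}, in: Density Functional Theory (E. Canc\`es and G. Friesecke, eds.), Springer, 2023.

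\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{GVS} P. Gori-Giorgi, G. Vignale and M. Seidl, \emph{Electronic zero-point oscillations in the strong-interaction limit of density functional theory}, J. Chem. Theory Comput. 5 (2009), 743--753.

\bibitem{Kellerer} H. G. Kellerer, \emph{Duality theorems for marginal problems}, Z. Wahrsch. Verw. Gebiete 67 (1984), 399--432.

\bibitem{Lelotte} R. Lelotte, \emph{An external dual charge approach to the multimarginal optimal transport with Coulomb cost}, ESAIM Control Optim. Calc. Var. 30 (2024).

\bibitem{Lewin} M. Lewin, \emph{Semi-classical limit of the Levy-Lieb functional in density functional theory}, C. R. Math. Acad. Sci. Paris 356 (2018), 449--455.

\bibitem{LLS} M. Lewin, E. H. Lieb and R. Seiringer, \emph{Statistical mechanics of the uniform electron gas}, J. \'Ec. polytech. Math. 5 (2018), 79--116.

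\bibitem{Lieb} E. H. Lieb, \emph{Density functionals for Coulomb systems}, Int. J. Quantum Chem. 24 (1983), 243--277.

\bibitem{LO} E. H. Lieb and S. Oxford, \emph{Improved lower bound on the indirect Coulomb energy}, Int. J. Quantum Chem. 19 (1981), 427--439.

\bibitem{LRY} E. H. Lieb, N. Rougerie and J. Yngvason, \emph{Local incompressibility estimates for the Laughlin phase}, Comm. Math. Phys. 365 (2019), 431--470.

\bibitem{RNS} S. Rota Nodari and S. Serfaty, \emph{Renormalized energy equidistribution and local charge balance in 2D Coulomb systems}, Int. Math. Res. Not. (2015), 3035--3093.

\bibitem{Seidl} M. Seidl, \emph{Strong-interaction limit of density-functional theory}, Phys. Rev. A 60 (1999), 4387--4395.

\bibitem{Wigner} E. Wigner, \emph{Effects of the electron interaction on the energy levels of electrons in metals}, Trans. Faraday Soc. 34 (1938), 678--685.

\end{thebibliography}

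\end{document}
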